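\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Xt}{\widetilde{X}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{A Short Proof of Properness for\\ Moduli of Sheaves on Fibered Surfaces}
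\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuhn proved that fiber-stable, balanced sheaves on expansions of a fibered surface form a proper Deligne--Mumford stack with a deformation invariant virtual class. We give a simpler proof. Limits are obtained from the projectivity of the moduli space of bundles on a smooth curve, and they are glued and balanced by minimizing one convex function on the dual graph. Boundedness comes from a single inequality for the discriminant. The proof also removes a local freeness assumption from the theorem in families.
\end{abstract}

\section{Introduction}

To compute sheaf-counting invariants of a surface by degeneration, one needs moduli spaces which remain proper, and keep their virtual class, when the surface breaks into pieces. Kuhn \cite{Ku} constructed such spaces for surfaces $f:X\to C$ fibered over a marked nodal curve, using the following stability condition. We call the nodes and markings of $C$ its \emph{special} points.

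\begin{definition}
A torsion-free sheaf $E$ on $X$ is \emph{$f$-stable} if, for each special or generic point $x$ of $C$, it is locally free along $f^{-1}(x)$ and restricts to a stable bundle on that curve.
\end{definition}

The purpose of this paper is to give a new proof of his main theorem.

\begin{thm}[{\cite[Theorems 1.2 and 3.24, Proposition 3.27]{Ku}}]\label{thm_main}
Let $X\to C$ be a family of fibered surfaces over $B$. Fix coprime integers $r>0$ and $d$, a class $\overline{c_1}$ of fiber degree $d$, an integer $\Delta$, and a generic stability condition $\alpha$. Then the moduli stack
\[M=M^{\alpha}_{X/C}(r,\overline{c_1},\Delta)\]
of $f$-stable, $\alpha$-balanced sheaves with these invariants on minimal expansions of $X$ is Deligne--Mumford and proper over $B$. It has a natural virtual fundamental class, compatible with flat and l.c.i.\ base change, and the resulting numerical invariants of the fibers $M_b$ are locally constant in $b$.
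\end{thm}

Expansions, classes and balancing are recalled in \S\ref{sub_exp}, \S\ref{sub_pic} and \S\ref{sub_bal}. For families, \cite{Ku} assumes that the first higher direct image of $\CO_X$ on $B$ is locally free, and verifies this for families of schemes by logarithmic geometry. We do not need the assumption.

\paragraph{Background.}
The proof in \cite{Ku}, which is the only earlier one known to us, has three substantial parts. We replace each of them.

\begin{enumerate}[label=\Roman*.]
\item \emph{Stable limits.} Kuhn starts from an extension argument of Gieseker--Li \cite{GL} and improves the limit by an induction on Harder--Narasimhan types, principalizing a relative Quot scheme at each step. We instead extend the map from the base curve to the moduli space of bundles on the fibers. It suffices to keep finitely many sections away from the special points (Proposition \ref{prop_extend}).

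\item \emph{Balanced limits.} Kuhn glues limits by two further inductions, and balances them by comparison with compactified Jacobians, using \cite{EP} and semistable reduction for rank one sheaves. We glue and balance at once, by minimizing the function \eqref{eq_energy}. No result on compactified Jacobians is used.

\item \emph{Boundedness.} Kuhn uses Yoshioka's analysis of walls, Langton's modifications, and the results of Drezet--Narasimhan on the determinant line bundle. Their role is taken by the inequality of Proposition \ref{prop_ineq}.
\end{enumerate}

The analysis of automorphisms also disappears, since an affine stabilizer of a separated stack is finite. From the theory of stable sheaves we use three classical results: projectivity of moduli of bundles on smooth curves, Bogomolov's inequality, and Maruyama's boundedness theorem. We take definitions from \cite{Ku}, but no results.

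\paragraph{Structure of the paper.}
Section \ref{sec_prelim} contains the preparations. In \S\ref{sub_lim} and \S\ref{sub_bal} we construct limits and show that they are unique. Theorem \ref{thm_main} is the combination of Theorem \ref{thm_proper} and Proposition \ref{prop_vir}.

\paragraph{Relation to other work.}
Extending a map to the coarse space and then filling in finitely many points is the method used for quasimaps by Ciocan-Fontanine--Kim--Maulik \cite{CKM}. Nesterov \cite{Ne} developed the quasimap viewpoint on sheaves on a product with a curve. Stable multidegrees were described through nearest lattice points by Oda--Seshadri \cite{OS}, and Baker--Shokrieh \cite{BS} characterized reduced divisors as energy minimizers. Our function has an additional piecewise linear term for the nodes that are not smoothed. We break ties in the manner of Esteves' quasistability \cite{Es}, whose tropical form is studied in \cite{AP}.

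Proposition \ref{prop_ineq} is a quantitative form of the theory of suitable polarizations of Friedman and Yoshioka (see \cite{Yo} and \cite[\S5.3]{HL}), proved by a computation of the kind found in \cite{La}. The smoothness argument in Lemma \ref{lem_pic} is that of Du Bois--Jarraud \cite{DJ}. Our proof of separatedness is a variant of Kuhn's, and the obstruction theory is the same standard one that he uses.

\paragraph{Notations and Conventions.}
Bases are locally Noetherian $\CC$-schemes, and total spaces of families may be algebraic spaces. Conditions on a flat family are imposed on its geometric fibers. Curves are proper and, except for normalizations, connected. A \emph{subcurve} $Z$ is a possibly empty union of components. Its complementary subcurve is $Z^c$, and $n_Z:=\#(Z\cap Z^c)$. Functions on components are extended additively to subcurves. The sheaves we parametrize have rank $r$ and degree $d$ on the fibers of $f$. The discriminant of a sheaf on a smooth surface is $\Delta=c_1^2-2\rk\cdot\ch_2$.

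For a morphism $S\to C$ we put $X_S:=X\times_CS$, keep the letter $f$ for its projection to $S$, and call a sheaf on $X_S$ a sheaf \emph{over $S$}.

\begin{definition}
A \emph{fibered surface} is a flat proper morphism $f:X\to C$ to a marked nodal curve whose fibers are connected curves, smooth over the special points, such that $Y_D:=X_{D^\nu}$ is a smooth projective surface for the normalization $D^\nu$ of each component $D\subset C$. We write $F$ for a fiber and $g$ for its genus.
\end{definition}

\section{Preliminaries}\label{sec_prelim}

\subsection{Expansions and their models}\label{sub_exp}

\begin{definition}
An \emph{expansion} of $C$ over a $B$-scheme $T$ is a morphism $c:\Ct\to C\times_BT$ of families of marked nodal curves, with $Rc_*\CO=\CO$, which on each fiber replaces some special points by chains of projective lines, each line having exactly two special points. These lines are the \emph{exceptional} components. A subcurve is exceptional if all of its components are.
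\end{definition}

The corresponding expansion of $X$ is $\Xt=X_{\Ct}$. For exceptional $D$ we have $Y_D=\PP^1\times F$.

\begin{lem}\label{lem_exp}
The stack $\Exp$ of expansions is algebraic, quasi-separated, locally of finite type, and flat of pure relative dimension zero over $B$. Its stabilizers are tori.
\end{lem}
\begin{proof}
\'Etale locally on $B$, add markings that make $C$ stable. The stabilization morphism $\mathfrak M_{h,n}\to\overline M_{h,n}$ from the stack of prestable curves is flat \cite[Proposition 3]{Be}, and both stacks are smooth of the same dimension. Now $\Exp$ is the open part of $B\times_{\overline M_{h,n}}\mathfrak M_{h,n}$ where the curve is semistable and its stabilization map is an isomorphism over the added markings. Automorphisms rescale the exceptional components.
\end{proof}

Throughout the paper, $R=\Bbbk[[\pi]]$ with $\Bbbk$ algebraically closed, $K$ is its fraction field, and a subscript $0$ denotes the special fiber. Fix $\Spec R\to B$ and an expansion $\Ct_K$ over $K$. A \emph{model} is an expansion over $R$ with generic fiber $\Ct_K$.

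A node of the special fiber of a model is \emph{persistent} if it is the limit of a node of $\Ct_K$, and \emph{smoothed} otherwise. The normalization $S$ of the model separates exactly the persistent nodes. We mark $S$ with the original markings and with the two sections above each persistent node. The model is \emph{regular} if $S$ is regular.

\begin{lem}\label{lem_models}
\begin{enumerate}[label=\roman*)]
\item Let $\Sigma$ be a finite set of non-special closed points of $\Ct_K$. After a finite extension of $R$, there is a regular model in which the closure of $\Sigma$ contains no special point.
\item Any two models are dominated by a regular model.
\end{enumerate}
\end{lem}
\begin{proof}
After a finite extension, the points of $\Sigma$ are rational, and we get a model by inserting constant chains along the markings and persistent nodes of $C_R$. Minimally resolving the singularities $xy=\pi^n$ makes any model regular. Sections of a regular $S$ avoid the nodes of $S_0$. Blowing up a marked point of $S_0$ and regluing gives another regular model, and finitely many such blow-ups separate the closure of $\Sigma$ from the markings. This proves i).

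For ii) we may assume that both models are regular. Successively contracting exceptional $(-1)$-curves shows that each connected component of $S$ arises, by blowing up marked points, either from the minimal resolution of a component of the normalization of $C_R$, or from $(\PP^1_R,0,\infty)$. The first surface does not depend on the model. Two identifications of a generic fiber with $(\PP^1_K,0,\infty)$ differ by $x\mapsto \lambda x$, and this map is resolved by $|\operatorname{ord}_\pi\lambda|$ blow-ups along $0$ or $\infty$. So the first model, blown up often enough along all markings of $S$, dominates the second.
\end{proof}

Let $E$ be $f$-stable over an expansion. An exceptional component $D$ is \emph{trivial} for $E$ if $E|_{Y_D}$ is pulled back from $F$. The expansion is \emph{minimal} if it has no trivial components. By the next lemma, this says that $E$ is not pulled back from a smaller expansion, which is the definition in \cite{Ku}.

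\begin{lem}\label{lem_descent}
Let $C'\to C''$ be a morphism of expansions, over $R$ or a field, and let $c:X_{C'}\to X_{C''}$ be the induced map. If $E$ is an $f$-stable family over $C'$ for which all contracted components are trivial, then $c_*E$ is an $f$-stable family and $c^*c_*E\cong E$.
\end{lem}
\begin{proof}
Let $y$ be a closed point whose preimage is a chain. Near the chain $E$ is locally free, and on it $E$ is trivial. Since $c$ has fibers of dimension at most one, $R^1c_*$ is right exact and commutes with base change. So near $y$ we have $R^1c_*E=0$, and also $R^1c_*(\mathfrak m_yE)=0$, because $\mathfrak m_yE$ is a quotient of a sum of copies of $E$. A trivialization on the chain therefore lifts to the preimage of a neighborhood of $y$. Now use $c_*\CO=\CO$.
\end{proof}

\subsection{Stable bundles on smooth curves}\label{sub_curves}

We need two consequences of the coprimality of $r$ and $d$.

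\begin{enumerate}[label=(\Alph*)]
\item For a smooth projective family of curves over an affine base $U$, the stack of stable bundles of rank $r$ and degree $d$ is a $\Gm$-gerbe over a closed subscheme $N\subset\PP^n_U$ \cite[\S4.3]{HL}.
\item If two families of such bundles over a discrete valuation ring are identified generically, then one is the multiple of the other by a unique power of the uniformizer.
\end{enumerate}

For (B), rescale the identification so that it is regular and nonzero on the special fiber. A nonzero map between stable bundles of equal slope is an isomorphism.

\subsection{Classes of line bundles}\label{sub_pic}

Two line bundles on a fibered surface are \emph{equivalent} if their ratio is algebraically equivalent to the pullback of a line bundle of total degree zero on the curve. A \emph{class} $\overline{c_1}$ on a family is a choice of equivalence class on each geometric fiber which is represented by a line bundle \'etale locally on $B$. Classes pull back to expansions, and $E$ \emph{has class} $\overline{c_1}$ if $\det E$ lies in the pulled back class.

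This is the sense in which \cite{Ku} fixes the first Chern class. Over $\Spec\CC$, an element $c_1\in H^2(X,\ZZ)$ determines a class if it is algebraic. If it is not, the moduli stack is empty.

\begin{lem}\label{lem_pic}
Let $X\to C$ be a family of fibered surfaces over $T$. The line bundles in a given class form an open and closed subspace of $\Pic_{X/T}$, which is smooth over $T$ of relative dimension $h^1(\CO_{X_t})$.
\end{lem}
\begin{proof}
We may assume that the class is that of $\CO_X$. By the Lefschetz principle, we may take $T$ of finite type over $\CC$ and consider only $\CC$-points. By the exponential sequence, the condition on a line bundle $L$ on $X_t$ is then that $c_1(L)=f^*\beta$ for some $\beta\in H^2(C_t,\ZZ)$ of total degree zero.

To see that this is open and closed, it suffices to compare $0$ with $t\neq0$ when the base is a small disc in a smooth curve. Then $X$ and $C$ retract to $X_0$ and $C_0$. The vanishing cycles of $C$ consist of one copy of $\ZZ$, in degree one, at each smoothed node. Those of $X$ are their pullback, because $f$ is smooth over the nodes and $X$ is smooth over the disc elsewhere. Since $f$ has connected fibers, we obtain a diagram of integral cohomology groups with exact rows
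\[
\begin{array}{ccccccc}
H^2(C,C_t)&\to&H^2(C_0)&\to&H^2(C_t)&\to&0\\
\downarrow{\scriptstyle\cong}&&\downarrow&&\downarrow\\
H^2(X,X_t)&\to&H^2(X_0)&\to&H^2(X_t).
\end{array}
\]
So an element of $H^2(X_0)$ comes from $C_0$ if and only if its image comes from $C_t$, and the total degrees agree.

For smoothness, note first that $H^1(X_t,\CC)\to H^1(X_t,\CO)$ is surjective. Indeed, let $X_t^\nu$ be the normalization and $\Phi$ the union of the fibers over the nodes. With either coefficients, $H^1(X_t)$ is an extension of $\ker(H^1(X_t^\nu)\to H^1(\Phi))$ by a quotient of $H^0(\Phi)$. Our map is bijective on $H^0(\Phi)$, and on the kernels it is the projection of a Hodge structure to its $(0,1)$-part.

Now let $\Spec\Lambda\to T$ be an Artinian thickening of $t$, and write $X_\Lambda$ for the family over it. By induction on length,
\[H^1(X_t,\CC)\otimes_\CC J\to H^1(X_\Lambda,\CO\otimes_\Lambda J)\]
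is surjective for each finite $\Lambda$-module $J$. So $H^1(\CO_{X_\Lambda})\to H^1(\CO_{X_{\Lambda'}})$ is surjective for each quotient $\Lambda'$ of $\Lambda$. By the exponential sequence and GAGA, line bundles with $c_1=0$ lift from $X_{\Lambda'}$ to $X_\Lambda$. Line bundles pulled back from the curve lift as well. This proves smoothness, and the relative tangent space is $H^1(\CO_{X_t})$.
\end{proof}

\subsection{An inequality on fibered surfaces}

\begin{prop}\label{prop_ineq}
Let $Y$ be a smooth projective surface fibered over a smooth curve, and let $H$ be ample. If $E$ is torsion-free and stable on the generic fiber, then its extreme Harder--Narasimhan slopes with respect to $H$ satisfy
\[\mu_{\max}(E)-\mu_{\min}(E)\le\tfrac12(H\cdot F)\,\Delta(E).\]
In particular, $\Delta(E)\ge0$.
\end{prop}
\begin{proof}
Let $0=E_0\subset\dots\subset E_s=E$ be the Harder--Narasimhan filtration, with factors $G_i$ of rank $r_i$ and slope $\mu_i$. Put $\xi_i=c_1(G_i)/r_i-c_1(E)/r$. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that $\Delta(G_i)\ge0$. The Hodge index theorem, applied to $\xi_i-\frac{\xi_i\cdot H}{F\cdot H}F\in H^\perp$, gives $\xi_i^2\le2(\xi_i\cdot H)(\xi_i\cdot F)/(H\cdot F)$. Hence
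\[\frac{\Delta(E)}r=\sum_i\frac{\Delta(G_i)}{r_i}-\sum_ir_i\xi_i^2\ \ge\ -\frac{2}{H\cdot F}\sum_ir_i(\xi_i\cdot F)(\xi_i\cdot H).\]
Let $b_j=-\sum_{i\le j}r_i\,\xi_i\cdot F=\rk(E_j)\,d/r-c_1(E_j)\cdot F$. Then $b_0=b_s=0$, and stability on the generic fiber gives $b_j\ge1/r$ for $0<j<s$. Summation by parts yields
\[-\sum_ir_i(\xi_i\cdot F)(\xi_i\cdot H)=\sum_{0<j<s}b_j(\mu_j-\mu_{j+1})\ge\frac{\mu_1-\mu_s}{r}.\qedhere\]
\end{proof}

\begin{cor}\label{cor_product}
If moreover $Y=\PP^1\times F$ and $\Delta(E)=0$, then $E\cong\CO(a)\boxtimes V$ for an integer $a$ and a vector bundle $V$ on $F$.
\end{cor}
\begin{proof}
Let $q:Y\to F$ be the projection. By Proposition \ref{prop_ineq}, $E$ is slope semistable for every ample class, and hence for the nef class of a fiber of $q$. So it restricts to some $\CO(a)^{\oplus r}$ on the generic fiber of $q$. For $E'=E(-a-1)$, this shows that $q_*E'=0$ and that $R^1q_*E'$ has finite length. As $\Delta(E)=0$, the Chern character of $E'$ is numerically that of a product $\CO(-1)\boxtimes V$, so $\chi(E')=0$. Thus $Rq_*E'=0$.

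Since $E'$ is flat over $F$, its restriction to every fiber of $q$ has no cohomology, and so equals $\CO(-1)^{\oplus r}$. Therefore $E(-a)$ is pulled back from $F$.
\end{proof}

\section{The moduli stack}

\subsection{Limits of fiber-stable sheaves}\label{sub_lim}

Let $E_K$ be $f$-stable over $\Ct_K$. We first extend it over the normalization of a model, and postpone the gluing.

\begin{prop}\label{prop_extend}
After a finite extension of $R$, there are a regular model, with normalization $S$, and an $f$-stable family $G$ over $S$ extending the pullback of $E_K$.
\end{prop}
\begin{proof}
Choose an affine open $U\subset C_R$ over which $f$ is smooth and which contains the special and generic points of $C_0$. Let $N\subset\PP^n_U$ be as in (A). Let $S_K^\circ$ be the open part of the normalization $S_K$ of $\Ct_K$ which lies over $U$ and over which $E_K$ is a family of stable bundles. It is dense and contains the markings. On each component, write the classifying map $\phi:S_K^\circ\to N$ as $[s_0:\dots:s_n]$, with rational functions $s_i$.

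Let $\Sigma$ consist of $S_K\setminus S_K^\circ$ and of the unmarked zeros and poles of the nonzero functions among the $s_i$ and the $s_i-s_j$. Take a regular model as in Lemma \ref{lem_models} i).

\emph{The map $\phi$ extends to each special point $z\in S_0$.} The completed local ring at $z$ is $\Bbbk[[x,y]]$, where $xy=0$ defines the union of $S_0$ and the markings. By the choice of $\Sigma$, each nonzero $s_i$ or $s_i-s_j$ is a unit times a Laurent monomial in $x,y$. Suppose that, of two nonzero functions $s_i$ and $s_j$, neither divides the other. Then $s_i-s_j$ is a monomial times $ux^a+u'y^b$, with units $u,u'$ and $a,b>0$. This is impossible, since the second factor is a non-unit divisible by neither $x$ nor $y$. So one $s_i$ divides all others, and $\phi$ is regular at $z$.

It is also regular at the generic points of $S_0$, which have codimension one. We obtain $\phi:S^\circ\to N$ on an open set $S^\circ\subset S$ with generic fiber $S_K^\circ$, such that $S_0\setminus S^\circ$ is a finite set of non-special points.

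\emph{The sheaf extends over $S^\circ$.} Since $S^\circ$ is regular, restriction to a dense open set is injective on $H^2(-,\Gm)$ \cite[\S1]{Gr} and surjective on $\Pic$. By the first property, $\phi$ is induced by a family of stable bundles. By the second, we may twist this family so that it agrees with $E_K$ over $S_K^\circ$. Gluing it to $E_K$ gives a torsion-free sheaf $G^\circ$ over $S^\circ\cup S_K$.

\emph{The sheaf extends over $S$.} The open immersion $j:X_{S^\circ\cup S_K}\to X_S$ omits a subset of codimension two in a regular space, so $G=j_*G^\circ$ is coherent. It has no $\pi$-torsion. By left exactness $G/\pi G\subset j_*(G^\circ/\pi G^\circ)$, which is torsion-free. Since $S^\circ$ contains the special and generic points of $S_0$, the family $G$ is $f$-stable.
\end{proof}

Consider the dual graph of the special fiber of a regular model. Its vertices $v\in V$ index the components $D_v$, and its edges are smoothed or persistent. Orient the edges. For $u\in\RR^V$ and $e=(v,w)$ put $du_e=u(v)-u(w)$, and for $u\in\ZZ^V$ put
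\[G(u):=G\otimes f^*\CO_S\Big(\sum_vu(v)D_v\Big).\]

A persistent edge $e=(v,w)$ gives sections $p_e$ and $q_e$ of $S$, through $D_v$ and $D_w$ respectively. The sheaf $E_K$ identifies the restrictions of $G$ over them generically. By (B) there is an integer $a_e(G)$ with
\begin{equation}\label{eq_defect}
G|_{p_e}=\pi^{-a_e(G)}\,G|_{q_e},\qquad\text{and}\qquad a_e(G(u))=a_e(G)+du_e.
\end{equation}
Since $G$ is locally free along these fibers, it glues to an extension of $E_K$ over the model if and only if all $a_e(G)$ vanish.

\begin{lem}\label{lem_twists}
Every $f$-stable family $G'$ over $S$ with the same generic fiber as $G$ equals $G(u)$ for some $u\in\ZZ^V$.
\end{lem}
\begin{proof}
Apply (B) over the local ring of $S$ at the generic point of each $D_v$. This gives $u$ such that $G'=G(u)$ outside the fibers over finitely many closed points of $S_0$. Both sheaves are $R$-flat with torsion-free special fiber, so they have depth at least two along those fibers. Hence they agree everywhere.
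\end{proof}

\subsection{Choosing the twist}\label{sub_bal}

We recall the balancing condition of \cite[\S3.2]{Ku}. It depends on a fixed line bundle $A$ on $X$ of fiber degree $d_0>0$. Let $0\le k<r$ satisfy $kd\equiv1\bmod r$, and let $W=A^{(g-1)r-d}\oplus\CO^{\oplus(rd_0-1)}$. For $E$ over an expansion and a component $D$, put
\begin{gather*}
\lambda(E)=\frac{\det Rf_*(\det E\otimes A)}{\det Rf_*(\det E)}\otimes\big(\det Rf_*(E\otimes W)\big)^{k},\\
m_E(D)=\frac{\deg\lambda(E)|_D}{rd_0},\qquad \Delta_E(D)=\Delta(E|_{Y_D}).
\end{gather*}
The discriminant of $E$ is $\Delta_E(\Ct)$. Both $m_E(Z)$ and $\Delta_E(Z)$ are preserved when a subcurve $Z$ is specialized in a family. For the second, this holds because $\Delta_E(Z)=r^2\chi(\CO_{X_Z})-\chi(E|_{X_Z},E|_{X_Z})$.

Suppose that $c_1(E|_{Y_D})$ is numerically $c_1(L)+\ell F$, for a fixed line bundle $L$. By Grothendieck--Riemann--Roch, the fraction in $\lambda(E)$ has degree $d_0\ell$ on $D$, and $\det Rf_*(E\otimes W)$ has degree $-d_0\Delta_E(D)/2$, up to constants given by the numerical invariants of $(Y_D\to D^\nu,L,A)$. Thus
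\begin{equation}\label{eq_grr}
m_E(D)=\frac1r\Big(\ell-\frac k2\Delta_E(D)\Big)+\text{const}.
\end{equation}
In particular, twisting $E$ by a line bundle on the curve adds the multidegree of that bundle to $m_E$.

If $D$ is exceptional, we take $L$ to be pulled back from $F$, and the constant is zero. Since $\Delta_E(D)/2=rc_2-(r-1)\ell d$, we find with Corollary \ref{cor_product} that
\begin{equation}\label{eq_trivial}
m_E(D)\in\ZZ,\qquad\text{and $D$ is trivial}\iff m_E(D)=\Delta_E(D)=0.
\end{equation}

\begin{definition}
A \emph{stability condition} $\alpha$ assigns a real number to each component of each geometric fiber of $C$, so that its value on a subcurve is preserved under specialization. It is extended by zero to exceptional components. An $f$-stable sheaf $E$ over $\Ct$ is \emph{$\alpha$-balanced} if $m_E(D)\ge0$ for all exceptional $D$, and
\begin{equation}\label{eq_bal}
|m_E(Z)-\alpha(Z)|\le n_Z/2\qquad\text{for all subcurves }Z\subset\Ct.
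\end{equation}
We call $\alpha$ \emph{generic} if, for balanced sheaves on minimal expansions, equality in \eqref{eq_bal} occurs only when $Z$ or $Z^c$ is exceptional.
\end{definition}

The case $Z=\Ct$ says that $m_E$ and $\alpha$ have the same total degree, as in \cite[Remark 3.26]{Ku}. Given this, it suffices to check \eqref{eq_bal} without the absolute value, by passing to complements. From now on $\alpha$ is generic.

\begin{lem}\label{lem_strict}
\begin{enumerate}[label=\roman*)]
\item Contracting or inserting a trivial component preserves balancedness.
\item Let $E$ be balanced over any expansion $\Ct$, and let $\emptyset\ne Z\ne\Ct$. If $m_E(Z)-\alpha(Z)=n_Z/2$, then $Z$ is exceptional.
\end{enumerate}
\end{lem}
\begin{proof}
Contract a trivial component $D$, and let $\overline Z$ be the union of the images of the components of $Z$ other than $D$. Then $m_E-\alpha$ has the same value on $Z$ and $\overline Z$. Moreover $n_Z\ge n_{\overline Z}$, with equality if $D$ lies on the same side as one of its neighbors. This gives i).

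It also shows that equality in \eqref{eq_bal} survives the contraction of all trivial components. So in ii), either $Z$ or $Z^c$ is exceptional. In the second case we would have $m_E(Z^c)=-n_Z/2<0$, which is excluded.
\end{proof}

\begin{prop}\label{prop_exist}
Let $E_K$ be balanced over a minimal expansion $\Ct_K$. After a finite extension of $R$, it extends to a balanced family over a minimal model.
\end{prop}
\begin{proof}
Take $S$ and $G$ from Proposition \ref{prop_extend}.

\emph{Step 1: breaking ties.} Define $\alpha'$ on $V$ by adding a small $\epsilon>0$ to $\alpha$ on each exceptional component, and subtracting the total from one non-exceptional component. Put $\delta=m_G-\alpha'$, so that $\delta(V)=0$. For small $\epsilon$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\emptyset\ne Z\ne V$ is the specialization of a subcurve of $\Ct_K$, then $\delta(Z)<n_Z/2$.
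\item If $Z\subset V$, $x\in\frac1{2rd_0}\ZZ$ and $x\le\alpha'(Z)$, then $x\le\alpha(Z)$.
\end{enumerate}
Here (b) holds by discreteness. In (a), strict inequalities for $\alpha$ remain strict. In a case of equality, $Z$ is exceptional by Lemma \ref{lem_strict} ii), so $\alpha'(Z)>\alpha(Z)$.

\emph{Step 2: minimizing.} Consider the following convex function on $\RR^V$ modulo constants:
\begin{equation}\label{eq_energy}
Q(u)=\frac12\sum_{e\text{ smoothed}}(du_e)^2+\frac12\sum_{e\text{ persistent}}|a_e(G)+du_e|-\sum_{v\in V}\delta(v)u(v).
\end{equation}
We claim that $Q(tu)\to\infty$ as $t\to\infty$ for each nonconstant $u$. This is clear if $du_e\neq0$ on some smoothed edge. Otherwise each set $Z_s=\{v:u(v)>s\}$ is the specialization of a subcurve of $\Ct_K$, and by (a)
\[\lim_{t\to\infty}\frac{Q(tu)}t=\int_{\min u}^{\max u}\Big(\frac{n_{Z_s}}2-\delta(Z_s)\Big)ds>0.\]
By convexity the sublevel sets of $Q$ are bounded. So $Q$ attains its minimum on $\ZZ^V$, say at $u_0$.

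Replacing $G$ by $G(u_0)$ adds $\sum(u_0(w)-u_0(v))$ to $\delta(v)$, where the sum is over the smoothed edges $vw$ at $v$. Together with \eqref{eq_defect}, this replaces $Q(u)$ by $Q(u_0+u)$, up to a constant. We may therefore assume that
\[Q(u)\ge Q(0)\qquad\text{for all }u\in\ZZ^V.\]

\emph{Step 3: gluing.} Reversing an edge changes the signs of $a_e$ and $du_e$, and does not change $Q$. So we may assume that all $a_e=a_e(G)$ are nonnegative. Let $\mathcal B$ be the set of persistent edges with $a_e>0$.

For each $e=(v,w)\in\mathcal B$, blow up the ideal $I=(x,\pi^{a_e})$ on $S$, where $x$ is a local equation of $p_e$. Tensor the pullback of $G$ with the invertible ideal $I\CO$. The charts $x=\pi^{a_e}t$ and $xs=\pi^{a_e}$ show that this inserts one exceptional component $D_e$. The ideal $I\CO$ has degree $1$ on $D_e$ and degree $-1$ on $D_v$. Along the strict transform $t=0$ of $p_e$ it is generated by $\pi^{a_e}$, so it cancels the factor in \eqref{eq_defect}. The new sheaf therefore glues to an $f$-stable extension $E$ of $E_K$ over a model $C'$.

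\emph{Step 4: $E$ is balanced.} Extend $\alpha'$ by zero to the $D_e$. Let $Z\subset C'_0$ be a subcurve. Its indicator function consists of $u\in\{0,1\}^V$ and of numbers $j_e\in\{0,1\}$ for $e\in\mathcal B$. Writing $e=(v,w)$, we have
\begin{align*}
n_Z&=\sum_{e\notin\mathcal B}|du_e|+\sum_{e\in\mathcal B}\big(|u(v)-j_e|+|u(w)-j_e|\big),\\
m_E(Z)-\alpha'(Z)&=\sum_{v\in V}\delta(v)u(v)+\sum_{e\in\mathcal B}\big(j_e-u(v)\big),\\
Q(u)-Q(0)&=\frac12\sum_{e\notin\mathcal B}|du_e|+\frac12\sum_{e\in\mathcal B}du_e-\sum_{v\in V}\delta(v)u(v).
\end{align*}
With $x_+=\max(x,0)$, these combine to give
\begin{multline*}
\frac{n_Z}2-\big(m_E(Z)-\alpha'(Z)\big)\\
=Q(u)-Q(0)+\sum_{e\in\mathcal B}\big((u(v)-j_e)_++(u(w)-j_e)_+\big)\ \ge\ 0.
\end{multline*}
So \eqref{eq_bal} holds for $\alpha'$, and by (b) it holds for $\alpha$. For exceptional $D_v$, the inequality for $\alpha'$ gives $m_E(D_v)\ge\epsilon-1$, and so $m_E(D_v)\ge0$ by integrality. Finally, $m_E(D_e)=1$.

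\emph{Step 5: contracting.} Add markings to $C'$, three through each non-exceptional component of $C_0'$ and one through each nontrivial exceptional component. Stabilize, and forget these markings. This contracts exactly the trivial components of $C'_0$. The generic fiber is unchanged: each of its exceptional components has $m_E+\Delta_E>0$, so its specialization contains a nontrivial component. By Lemmas \ref{lem_descent} and \ref{lem_strict} i), $E$ descends to the required family.
\end{proof}

\begin{prop}\label{prop_unique}
Let $E_1$ and $E_2$ be balanced families over minimal expansions $C_1$ and $C_2$ over $R$. Then any isomorphism between their generic fibers extends uniquely over $R$.
\end{prop}
\begin{proof}
Pull both families back to a regular model $C'$ dominating $C_1$ and $C_2$. The pullbacks $E_1'$ and $E_2'$ are balanced. Over the normalization we have $E_2'=E_1'(u)$ by Lemma \ref{lem_twists}, and $du_e=0$ on persistent edges by \eqref{eq_defect}.

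Suppose that $u$ is not constant, and let $Z\subset C'_0$ be the subcurve on which it is maximal. Every edge leaving $Z$ is smoothed, and $u$ drops along it. So $m_{E_2'}(Z)\le m_{E_1'}(Z)-n_Z$, that is,
\[\big(m_{E_1'}(Z)-\alpha(Z)\big)+\big(m_{E_2'}(Z^c)-\alpha(Z^c)\big)\ge n_Z.\]
Both summands must equal $n_Z/2$. By Lemma \ref{lem_strict} ii), both $Z$ and $Z^c$ are exceptional, which is absurd.

Thus $u$ is constant, and $E_1'=E_2'$ after rescaling by a power of $\pi$. By minimality, each map $c_i:C'\to C_i$ contracts exactly the trivial components of this family. Two proper maps with the same fibers and with $c_{i*}\CO=\CO$ have the same target, so $C_1=C_2$. Pushing forward gives $E_1=E_2$. Uniqueness follows from flatness.
\end{proof}

In this proposition, as in the stack $M$ below, isomorphisms of sheaves are taken up to scalars.

\subsection{Finite type and properness}

Flat families of coherent sheaves on the universal expansion $\Xt\to\Exp$ form a quasi-separated algebraic stack, locally of finite type over $\Exp$ \cite[Tags 08WC, 0DLX]{St}. The conditions we impose are open in it.

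Indeed, torsion-freeness is open. The points of $\Ct$ over which $f$ is smooth and $E$ is a stable bundle form an open set, and $f$-stability asks that its complement be finite over the base and avoid the special points. Balancedness is constructible. It is stable under generization, since specialization of subcurves preserves $m_E$, $\Delta_E$, $\alpha$, $n_Z$ and exceptionality. The same applies to minimality, which for balanced $E$ says by \eqref{eq_trivial} that
\begin{equation}\label{eq_min}
m_E(D)+\Delta_E(D)\ge1\qquad\text{for all exceptional }D.
\end{equation}
Finally, fixing the discriminant and the class is open and closed, the latter by Lemma \ref{lem_pic}.

\begin{definition}
Let $\CM$ be the open substack of $f$-stable, $\alpha$-balanced sheaves on minimal expansions with invariants $(r,\overline{c_1},\Delta)$. The stack $M$ is its rigidification along the scalar automorphisms.
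\end{definition}

An $f$-stable family is a perfect complex, since it is locally free wherever $\Xt$ is not smooth over the base. A trace-free endomorphism of an $f$-stable sheaf vanishes on the generic fibers of $f$ by stability, and so is zero. Thus the sheaves are simple, and $M\to\Exp$ is representable.

\begin{prop}\label{prop_bounded}
The stack $M$ is of finite type over $B$.
\end{prop}
\begin{proof}
We must show quasi-compactness. By Noetherian induction we may take $B$ integral, and we may make any dominant base change of finite type. So we can assume that $C$ is glued from smooth curves along sections, that $\alpha$ is constant, that the $Y_D$ are projective over $B$, and that $\overline{c_1}$ is represented by a line bundle $L$.

By Proposition \ref{prop_ineq}, all $\Delta_E(D)$ are nonnegative, so they lie in $[0,\Delta]$. By \eqref{eq_bal}, $m_E$ is at most $1$ on each exceptional chain. Summing \eqref{eq_min} shows that there are at most $\Delta+s$ exceptional components, where $s$ is the number of special points of $C$. So we may fix the expansion.

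On each $Y_D$, the class $c_1(E)$ is numerically $c_1(L)+\ell F$, and $\ell$ is bounded by \eqref{eq_grr} and \eqref{eq_bal}. Thus $E|_{Y_D}$ has one of finitely many Hilbert polynomials. Its maximal slope is bounded by Proposition \ref{prop_ineq}. By Maruyama's theorem \cite[Theorem 3.3.7]{HL}, pure sheaves on the fibers of a projective family, with fixed Hilbert polynomial and bounded maximal slope, form a bounded family. Finally, $E$ is recovered from the $E|_{Y_D}$ and from isomorphisms of vector bundles on the fibers over the nodes. These isomorphisms are again parametrized by a scheme of finite type.
\end{proof}

\begin{thm}\label{thm_proper}
The stack $M$ is Deligne--Mumford and proper over $B$.
\end{thm}
\begin{proof}
Since $M$ is quasi-separated and of finite type over $B$, the valuative criteria may be tested on complete discrete valuation rings with algebraically closed residue field, allowing finite extensions \cite[\S7]{LMB}. Objects of $M$ over $R$, and over a finite extension of $K$, lift to the gerbe $\CM$. So $M$ is separated by Proposition \ref{prop_unique}. It is proper by Proposition \ref{prop_exist}, where the limit has the right invariants because fixing them is a closed condition.

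The stabilizers of $M$ are proper, by separatedness. They are subgroups of tori, since $M\to\Exp$ is representable. Hence they are finite, and in characteristic zero this makes $M$ Deligne--Mumford.
\end{proof}

\subsection{The virtual class}

Let $P\subset\Pic_{\Xt/\Exp}$ be the locus of line bundles of class $\overline{c_1}$, so that we have a morphism $\det:M\to P$. Expanding does not change $h^1(\CO)$. So Lemmas \ref{lem_exp} and \ref{lem_pic} show that $P$ is flat over $B$, with fibers of pure dimension $h^1(\CO_{X_b})$.

\begin{prop}\label{prop_vir}
The morphism $\det:M\to P$ has a natural perfect obstruction theory. When $B$ is pure-dimensional and of finite type over a field, the class
\[[M]^{\vir}:=\det{}^![P]\]
is compatible with flat and l.c.i.\ base change. For $B$ of finite type over $\CC$ and classes $\gamma_b\in H^*(M_b,\QQ)$ which, analytically locally on $B$, are restrictions of one class on $M$, the number $\int_{[M_b]^{\vir}}\gamma_b$ is locally constant.
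\end{prop}
\begin{proof}
Let $\CE$ be the universal sheaf on $p:\Xt_{\CM}\to\CM$, and put
\[\mathbb T=Rp_*R\mathcal Hom(\CE,\CE)_0[1],\]
where the subscript denotes the trace-free part. Since $\CE$ is perfect and $p$ is flat and proper, $\mathbb T$ is perfect and commutes with base change. The trace-free Atiyah class gives the usual obstruction theory $\mathbb T^\vee\to L_{\CM/\mathcal Pic}$ relative to the Picard stack. This does not require $p$ to be smooth: it is the obstruction theory induced by the derived stack of maps from $\Xt$ to the stack of perfect complexes, on which the tangent map of the determinant is the trace \cite[Proposition 1.2, \S3, Appendix A]{STV}.

The groups $\Ext^i(E,E)_0$ vanish for $i\le0$ because $E$ is a simple sheaf, and for $i>2$ by Serre duality on the Gorenstein surface $\Xt$. So $\mathbb T$ has amplitude $[0,1]$. Scalars act trivially on $\mathbb T$, and $\CM\to M\times_{\Pic}\mathcal Pic$ is a $\mu_r$-gerbe, so its cotangent complex vanishes. Hence the obstruction theory descends to a perfect one for $M\to P$.

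We may replace $P$ by a quasi-compact open substack containing the image of $M$. It has affine stabilizers, so the virtual pullback $\det^!$ is defined, and it commutes with flat and l.c.i.\ pullbacks \cite[\S\S3--4]{Ma}. As $P$ is flat over $B$, such a pullback along $B'\to B$ takes $[P]$ to $[P\times_BB']$. This proves the compatibility with base change.

For the last statement, resolve singularities to assume that $B$ is smooth. Then $[M_b]^{\vir}$ is the Gysin restriction of $[M]^{\vir}$ to $b$. Since $M\to B$ is proper, the integrals are locally constant by conservation of number.
\end{proof}

The last statement applies to the tautological classes and evaluation maps of \cite[\S\S3.5--3.6]{Ku}, since these are formed from the universal sheaf by operations that commute with base change. This completes the proof of Theorem \ref{thm_main}.

\end{document}
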